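\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bv}{{\bf v}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Jti}{J_{\rm ti}}
\newcommand{\Jtv}{J_{\rm tv}}
\newcommand{\Jsdp}{J_{\rm sdp}}

\begin{document}
\title{Minimum-Information Kalman-Bucy Filtering of Vector Sources: Exact Solutions, Sharp Gaps and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the choice of a bounded channel gain that minimizes the mean-square error of a Kalman-Bucy filter plus a multiple of the mutual information. For a scalar source, the optimal gain is known to have at most two switches, and a semidefinite programming (SDP) relaxation of the stationary problem is known to be exact. We treat $n$-dimensional sources. For normal dynamics with commuting covariances, the optimal control is unique and has at most $2n$ switches. For every source, one fixed isotropic gain is within a factor $\kappa=(1+2\alpha\gamma)/(1+\alpha\gamma)<2$ of optimal, where $\alpha$ is the price of information and $\gamma$ is the gain bound. The SDP relaxation can fail already for $n=2$, and its worst-case gap is exactly $\kappa$. A periodic gain can beat every constant gain already for $n=3$, and in higher dimensions by any factor below two. Finally, both the finite-horizon and the time-invariant problem are NP-hard to approximate within any constant factor below two.
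\end{abstract}

\begin{IEEEkeywords}
Kalman filters, Information theory, Optimal control, Semidefinite programming, Computational complexity.
\end{IEEEkeywords}

\section{Introduction}
This paper is concerned with a Kalman-Bucy filter whose sensor is a design variable. A Gauss-Markov source is observed through a Gaussian channel with a bounded gain matrix. Raising the gain lowers the mean-square error (MSE) but raises the mutual information between the source and its estimate, and the task is to minimize a weighted sum of the two. The problem was posed by Tanaka, Zinage, Ugrinovskii and Skoglund \cite{TZUS}, following \cite{TSU,ZTU}.

Its origin is causal rate-distortion theory \cite{GP}. In discrete time, the optimal test channel for a Gauss-Markov source is a linear sensor followed by a Kalman filter, and it can be found by semidefinite programming \cite{TKPM}. The stationary problem in continuous time is also convex \emph{when the gain is not bounded}. In that case \cite{TSU} gave an SDP for the best constant gain, and Cuvelier, Ogden and Tanaka \cite{COT} showed that time-varying gains do no better. Time-invariant convex programs are likewise tight for continuous-time sensor scheduling without an information cost \cite{LFD}.

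Much less is known when the gain is bounded. For a scalar source, \cite[Theorem 4]{TZUS} shows that the optimal finite-horizon gain is piecewise constant with at most two switches. For a vector source, \cite[Theorem 5]{TZUS} expresses the best constant gain through an SDP with a rank constraint. The relaxation that drops this constraint was proved exact for scalar sources and was found to be exact in a thousand random trials. Three of the questions left open there are the finite-horizon problem for vector sources, the optimality of constant gains over an infinite horizon, and the exactness of the relaxation. We are not aware of later progress on them.

\subsection{Contribution of this paper}
We address these three questions as follows.
\begin{enumerate}
\item We give a sufficient condition for global optimality (Theorem~\ref{thm:cert}). It extends the two-switch theorem to normal sources of any dimension and adds uniqueness (Theorem~\ref{thm:normal}).
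\item For every source and horizon, a fixed isotropic gain is within a factor $\kappa<2$ of optimal (Theorem~\ref{thm:iso}). Approximating the optimum within any constant below two is NP-hard, for constant and for time-varying gains (Theorem~\ref{thm:hard}).
\item The SDP relaxation is not exact in general. We find its worst-case gap for every value of the parameters, and give two conditions under which it is exact (Theorem~\ref{thm:ti}).
\item Constant gains are not optimal in general, and their worst-case loss is a factor of two (Theorem~\ref{thm:ti}). Consequently no bound on the number of switches can depend on the dimension alone (Corollary~\ref{cor:switch}).
\end{enumerate}
Several tools are borrowed. The time-averaging argument is that of \cite{LFD,COT}. The second-order test in Section~\ref{sec:periodic} is the $\pi$-test of periodic control \cite{BFG}, and the examples there resemble stroboscopic measurement of an oscillator \cite{BVT}. Exact cover has been used to prove hardness of selection from a finite list of sensors \cite{YWRS}, a combinatorial problem that admits no constant-factor approximation. Here the set of controls is convex.

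\subsection{Notation}
For symmetric $S$ we write $S=S_+-S_-$ with $S_\pm\succeq0$ and $S_+S_-=0$. A bar over a signal denotes its time average. We set $\Xi=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. Logarithms are natural. Theorem numbers in \cite{TZUS} refer to its arXiv version.

\section{Problem formulation}
\subsection{System description}
The source and the channel are
\[
d\bx_t=A\bx_tdt+Bd\bw_t,\qquad d\by_t=C_t\bx_tdt+d\bv_t,
\]
where $\bw$ and $\bv$ are independent standard Wiener processes in $\mathbb{R}^n$. We assume that $A$ is Hurwitz, $W=BB^\top\succ0$, and $\bx_0\sim\mathcal N(0,X_0)$ with $X_0\succ0$. The control is $U_t=C_t^\top C_t$. It is \emph{admissible} if it is measurable and $0\preceq U_t\preceq\gamma I$. The error covariance of the filter satisfies
\begin{equation}\label{eq:ric}
\dot X=AX+XA^\top-XUX+W .
\end{equation}
Equivalently, $Y=X^{-1}$ satisfies $\dot Y=U-\Q(Y)$, where
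\[
\Q(Y)=YA+A^\top Y+YWY
\]
is matrix convex. With $F=A+WY$ we have
\begin{equation}\label{eq:expand}
\Q(Y+E)=\Q(Y)+EF+F^\top E+EWE .
\end{equation}
For constant $U\succeq0$, the solution of \eqref{eq:ric} converges to the unique positive semidefinite equilibrium $X(U)\succ0$, which depends smoothly on $U$. We write $Y(U)=X(U)^{-1}$. The stationary covariance of the source is $\Pi=X(0)$.

\subsection{Performance criteria}
By Duncan's theorem \cite{Duncan}, \cite[Theorem 1]{TZUS}, twice the mutual information on $[0,T]$ is $R_T(U)=\int_0^T\Tr(U_tX_t)dt$. The cost is
\[
J_T(U)=\int_0^T\Tr X_t\,dt+\alpha R_T(U),\qquad\alpha>0 .
\]
Computing $\frac{d}{dt}\log\det Y$ gives
\begin{equation}\label{eq:RY}
R_T(U)=\int_0^T\!\big(2\Tr A+\Tr(WY_t)\big)dt+\log\frac{\det Y_T}{\det Y_0}.
\end{equation}
For constant $U$ the corresponding rates are
\[
R(U)=\Tr(UX(U))=2\Tr A+\Tr(WY(U))
\]
and $J(U)=\Tr X(U)+\alpha R(U)$.

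We also use two classical formulas for Gaussian information \cite{Pinsker}:
\begin{equation}\label{eq:spec}
\begin{aligned}
R_T(U)&=\log\det(I+\mathcal K),\\
R(U)&=\frac1{2\pi}\int_{\mathbb R}\log\det(I+U\Phi(\omega))\,d\omega .
\end{aligned}
\end{equation}
Here $\mathcal K$ is the covariance operator of $U_t^{1/2}\bx_t$ on $L^2[0,T]$, and $\Phi$ is the spectral density of the source. Thus, if the observed signal is a sum of independent Gaussian terms, its information is at least that of each term and at most the sum over the terms.

\subsection{Problem setup}
The finite-horizon problem is to minimize $J_T$ over admissible controls. Over an infinite horizon we compare
\[
\Jti=\min_{0\preceq U\preceq\gamma I}J(U),\qquad
\Jtv=\inf_{(U_t)}\limsup_{T\to\infty}\frac{J_T(U)}T,
\]
and the value $\Jsdp$ of the relaxation proposed in \cite{TZUS}:
\begin{equation}\label{eq:sdp}
\begin{aligned}
\min_{X,Y\succ0}\quad&\Tr X+\alpha\big(\Tr(WY)+2\Tr A\big)\\
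\text{s.t.}\quad&AX+XA^\top+W\succeq0,\\
&\Q(Y)\preceq\gamma I,\quad Y\succeq X^{-1}.
\end{aligned}
\end{equation}
Schur complements turn \eqref{eq:sdp} into an SDP. Imposing the rank constraint $Y=X^{-1}$ gives $\Jti$. Two constants appear throughout:
\[
u_0=\frac{\gamma}{1+\alpha\gamma},\qquad
\kappa=1+\alpha u_0=\frac{1+2\alpha\gamma}{1+\alpha\gamma}.
\]
The following comparison facts are standard.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] If $Z_0\preceq X_0$ and $\dot Z\preceq AZ+ZA^\top-ZUZ+W$, then $Z_t\preceq X_t$. Hence $X_t$ is nondecreasing in $X_0\succeq0$ and $W\succeq0$ and nonincreasing in $U$, and $R_T$ is nondecreasing in $U$.
\item[(ii)] If $X'$ solves \eqref{eq:ric} with the same control and $\mu X'_t\preceq W$ for all $t$, where $\mu>0$, then $X_t\succeq(1-e^{-\mu t})X_t'$.
\item[(iii)] If $U\succeq0$ and $\Q(Y)\preceq U$, then $Y\preceq Y(U)$. If the first inequality is strict, so is the second.
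\end{itemize}
\end{lemma}
\begin{proof}
In (i), $X-Z$ is a supersolution of the homogeneous Lyapunov differential equation with matrix $A-\frac12(X+Z)U$. The claim on $R_T$ follows from \eqref{eq:RY}. For (ii), apply (i) to $Z=(1-e^{-\mu t})X'$. For (iii), let $F=A+WY(U)$ and $X=X(U)$. Then
\begin{equation}\label{eq:FX}
FX+XF^\top=W+XUX\succ0,
\end{equation}
so $-F$ is Hurwitz. By \eqref{eq:expand}, $E=Y(U)-Y$ satisfies $EF+F^\top E=U-\Q(Y)+EWE$, and the claim follows.
\end{proof}
In particular, $X_t$ and $Y_t$ are uniformly bounded over admissible controls, and long-run average costs do not depend on $X_0$.

\section{Optimality condition}
An optimal control $U^\star$ exists and satisfies Pontryagin's principle \cite[Section III]{TZUS}. That is, $U_t^\star$ minimizes $\Tr(S_tU)$ over $0\preceq U\preceq\gamma I$ for almost every $t$, where $S=\alpha X^\star-X^\star PX^\star$ and
\[
\dot P=PX^\star U^\star+U^\star X^\star P-PA-A^\top P-I-\alpha U^\star
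\]
with $P_T=0$. Set $F=A+WY^\star$. Differentiating $S$ eliminates the costate:
\begin{equation}\label{eq:S}
\dot S=FS+SF^\top+(X^\star)^2-\alpha W,\quad S_T=\alpha X_T^\star .
\end{equation}
The minimum condition reads
\begin{equation}\label{eq:min}
S_+U^\star=0,\qquad S_-(\gamma I-U^\star)=0 .
\end{equation}
We call an admissible control \emph{extremal} if \eqref{eq:S} and \eqref{eq:min} hold almost everywhere. The functions $S_\pm$ are Lipschitz in $t$, so almost everywhere we may define
\begin{equation}\label{eq:N}
\begin{aligned}
N&=(X^\star)^2+FS_++S_+F^\top-\dot S_+\\
&=\alpha W+FS_-+S_-F^\top-\dot S_- .
\end{aligned}
\end{equation}
The two expressions agree by \eqref{eq:S}.

\begin{theorem}\label{thm:cert}
An extremal with $N_t\succeq0$ almost everywhere is globally optimal. If $N_t\succ0$ almost everywhere, it is the only optimal control.
\end{theorem}
\begin{proof}
Let $U$ be admissible, with trajectory $X$ and $Y=X^{-1}$. Put
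\[
Z=X-X^\star,\quad G=Y^\star ZY^\star,\quad E=Y-Y^\star,
\]
and let $V=AX+XA^\top+W-\dot X=XUX\succeq0$. From $\dot Y^\star+Y^\star A=U^\star-F^\top Y^\star$ and \eqref{eq:expand} we obtain
\begin{align*}
\dot G&=-F^\top G-GF-Y^\star VY^\star\\
&\qquad+U^\star+U^\star ZY^\star+Y^\star ZU^\star,\\
\dot E&=-F^\top E-EF-EWE+U-U^\star .
\end{align*}
Pair the first equation with $S_+$ and the second with $S_-$. By \eqref{eq:min} and \eqref{eq:N},
\begin{multline}\label{eq:key}
\Tr Z+\alpha\Tr(WE)=\tfrac{d}{dt}\Tr(S_+G+S_-E)\\
+\Tr\big(N(G+E)\big)+\Tr(S_+Y^\star VY^\star)\\
+\Tr\big(S_-(\gamma I-U+EWE)\big).
\end{multline}
The last two terms are nonnegative, and $G+E=EXE$. At time $0$ we have $G=E=0$. At time $T$ we have $S_+=\alpha X^\star$ and $S_-=0$. Integrating and using \eqref{eq:RY},
\begin{multline*}
J_T(U)-J_T(U^\star)\ge\int_0^T\Tr(NEXE)\,dt\\
+\alpha\big(\Tr(Y_T^\star X_T)-n-\log\det(Y^\star_TX_T)\big).
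\end{multline*}
The last term is nonnegative. If $N\succ0$, equal costs force $E\equiv0$, and hence $U=U^\star$ almost everywhere.
\end{proof}

\section{Optimal solution: Vector case}
We first give a class of sources for which the scalar structure survives. Write $A_{\rm s}=(A+A^\top)/2$ and $A_{\rm a}=A-A_{\rm s}$.

\begin{theorem}\label{thm:normal}
Suppose that $A$ is normal and commutes with $W$, and that $X_0$ commutes with $A_{\rm s}$ and $W$. Let $v_1,\dots,v_n$ be orthonormal common eigenvectors of $A_{\rm s}$, $W$ and $X_0$, and let $a_i$ and $\sigma_i$ be the eigenvalues of $A_{\rm s}$ and $W$. Then the optimal control is unique and equals
\[
U_t^\star=e^{A_{\rm a}t}\Big(\sum_{i=1}^nu^i_t\,v_iv_i^\top\Big)e^{-A_{\rm a}t}.
\]
Each $u^i$ is piecewise constant, has at most two discontinuities, and takes values in $\{0,\,1/\alpha+2a_i/\sqrt{\alpha\sigma_i},\,\gamma\}$. If $X_0$ commutes with $A$, the exponentials cancel, and $U^\star$ is piecewise constant with at most $2n$ discontinuities.
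\end{theorem}
\begin{proof}
The matrix $A_{\rm a}$ commutes with $A_{\rm s}$ and $W$. Conjugating $X_t$ and $U_t$ by the orthogonal matrix $e^{-A_{\rm a}t}$ therefore replaces $A$ by $A_{\rm s}$ and changes nothing else. In the basis $(v_i)$ all data are now diagonal.

Let $u^i$ be optimal for the $i$th scalar problem. Then $\diag(u^i)$ is an extremal of the matrix problem, and $S=\diag(s^i)$ and $N$ are diagonal. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. So by \eqref{eq:N}, $N_{ii}=(X^\star_{ii})^2$ almost everywhere on $\{s^i\le0\}$, and $N_{ii}=\alpha\sigma_i$ almost everywhere on $\{s^i\ge0\}$. Thus $N\succ0$. By Theorem~\ref{thm:cert}, $\diag(u^i)$ is the unique optimum among all controls, diagonal or not.

If $X_0$ commutes with $A$, the rotated problem is invariant under conjugation by $e^{A_{\rm a}r}$ for every $r$. By uniqueness its solution commutes with $A_{\rm a}$.

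The structure of $u^i$ is \cite[Theorem 4]{TZUS}, for which \eqref{eq:S} gives a short proof. Drop the index $i$, and put $\hat x=\sqrt{\alpha\sigma}$ and $\hat u=1/\alpha+2a/\hat x$. The function $s_t\exp(-2\int_0^tF)$ has a continuous derivative with the sign of $x_t-\hat x$. Moreover $\dot x=(\hat u-u)\hat x^2$ at $x=\hat x$.

If $\hat u\notin[0,\gamma]$, then $x$ meets $\hat x$ at most once, so $s$ has at most two zeros by Rolle's theorem. Now let $\hat u\in[0,\gamma]$. A positive excursion of $s$ between two zeros would make $x$ cross $\hat x$ downward under $u=0$. A negative one would make $x$ cross upward under $u=\gamma$. Both are impossible, so the zeros of $s$ form an interval, possibly empty. In its interior $x=\hat x$ and $u=\hat u$, and on either side of it $u$ is constant.
\end{proof}

\begin{remark}
Already for $n=2$ the optimal gain need not be piecewise constant. Take $A=-I+\Xi$, $W=I$, $\alpha=1$ and $X_0=\diag(x_1,1/2)$ with $x_1$ large. Then $u^2\equiv0$, while $u^1=\gamma$ on an interval. On that interval $U_t^\star$ rotates.
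\end{remark}

For arbitrary sources we have the following guarantee. The gain in it does not depend on $A$, $B$, $X_0$ or $T$.

\begin{theorem}\label{thm:iso}
Every admissible control $U$ satisfies $J_T(u_0I)\le\kappa J_T(U)$.
\end{theorem}
\begin{proof}
Let $U'_t=u_0(I+\alpha U_t)$. Then $U'\succeq u_0I$ and $U'-U=u_0(I-U/\gamma)\succeq0$. If $X$ is the trajectory of $U$, Lemma~\ref{lem:basic}(i) gives
\[
u_0J_T(U)=\int_0^T\!\Tr(U_t'X_t)dt\ge R_T(U')\ge R_T(u_0I).
\]
Finally, $J_T(u_0I)=(1/u_0+\alpha)R_T(u_0I)=\kappa R_T(u_0I)/u_0$.
\end{proof}
Section~\ref{sec:hard} shows that, unless P${}={}$NP, no efficient method has a uniform guarantee better than two.

\section{Time-invariant solutions}
We now compare the three infinite-horizon values. Suprema below are over all dimensions and all sources $(A,B)$.

\begin{theorem}\label{thm:ti}
For all $\alpha>0$ and $\gamma>0$ the following hold.
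\begin{itemize}
\item[(i)] $\Jsdp\le\Jtv\le\Jti\le J(u_0I)\le\kappa\Jsdp$.
\item[(ii)] Suppose that $A$ is normal and commutes with $W$, or that some optimal constant control satisfies $U\succ0$ or $U\prec\gamma I$. Then $\Jsdp=\Jtv=\Jti$. Moreover \eqref{eq:sdp} has a unique solution, and it satisfies $Y=X^{-1}$.
\item[(iii)] For every $n\ge2$ some source has $\Jsdp<\Jti$. Moreover
\[
\sup\frac{\Jti}{\Jsdp}=\sup\frac{\Jtv}{\Jsdp}=\kappa .
\]
\item[(iv)] For every $n\ge3$ there are a source and a periodic control with average cost less than $\Jti$. Moreover $\sup\Jti/\Jtv\to2$ as $\alpha\gamma\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The experiments of \cite{TZUS} have $\alpha\gamma=1$, where the worst-case gap is $3/2$. By (ii), a gap can occur only if every optimal constant control has both $0$ and $\gamma$ as eigenvalues.
\end{remark}

\begin{corollary}\label{cor:switch}
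For a source with $\Jtv<\Jti$ there is $c>0$ such that, for large $T$, no piecewise constant control with fewer than $cT$ discontinuities is optimal on $[0,T]$. Controls with $o(T)$ discontinuities lose asymptotically a factor of at least $\Jti/\Jtv$, which can be arbitrarily close to two.
\end{corollary}
\begin{proof}
Choose $\mu>0$ with $\mu\Pi\preceq W$. On each piece apply Lemma~\ref{lem:basic}(ii) with $X'=X(U)$. A control with $k$ discontinuities then costs at least $(T-(k+1)/\mu)\Jti$. The optimal cost is at most $T\Jtv+o(T)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ti}(i)}
Average any admissible trajectory over $[0,T]$. By convexity,
\begin{equation}\label{eq:jensen}
\Q(\bar Y)\preceq\bar U+Y_0/T,\qquad\bar Y\succeq\bar X^{-1}.
\end{equation}
Also $A\bar X+\bar XA^\top+W\succeq-X_0/T$. By \eqref{eq:RY}, $J_T/T$ is the objective of \eqref{eq:sdp} at $(\bar X,\bar Y)$ up to $O(1/T)$. Passing to a limit point gives $\Jsdp\le\Jtv$.

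The middle inequalities are immediate, and $J(u_0I)=\kappa\Tr X(u_0I)$. It remains to show that every feasible pair $(X,Y)$ has objective at least $\Tr X(u_0I)$.

Let $U=\Q(X^{-1})\succeq0$, which need not be bounded by $\gamma I$. Then $X=X(U)$. Since $Y\succeq X^{-1}$, the objective is at least $\Tr X+\alpha\Tr(UX)$. Let $F=A+WX^{-1}$. By \eqref{eq:FX} we can split $X=\Sigma+\Delta$, where $\Sigma,\Delta\succeq0$ solve
\[
F\Sigma+\Sigma F^\top=W,\qquad F\Delta+\Delta F^\top=XUX .
\]
For $v>0$ put $E_v=Y(vI)-X^{-1}$. By \eqref{eq:expand},
\begin{equation}\label{eq:Ev}
vI-U\succeq E_vF+F^\top E_v .
\end{equation}
Lemma~\ref{lem:basic}(iii) gives $X^{-1}\preceq Y\preceq Y(\gamma I)$, so $E_\gamma\succeq0$. Pairing \eqref{eq:Ev} for $v=\gamma$ with $\Delta$ yields
\[
\gamma\Tr\Delta-\Tr(U\Delta)\ge\Tr(E_\gamma XUX)\ge0 .
\]
Pairing \eqref{eq:Ev} for $v=u_0$ with $\Sigma$ yields
\begin{align*}
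u_0\Tr\Sigma-\Tr(U\Sigma)&\ge\Tr(WE_{u_0})\\
&=u_0\Tr X(u_0I)-\Tr(UX).
\end{align*}
Since $1/u_0=1/\gamma+\alpha$, the two inequalities combine to give
\begin{align*}
\Tr X(u_0I)&\le\Tr\Sigma+(1/\gamma+\alpha)\Tr(U\Delta)\\
&\le\Tr X+\alpha\Tr(UX).
\end{align*}

\subsection{Proof of Theorem~\ref{thm:ti}(ii)}
For a constant $U^\star$, define $S$ and $N$ by \eqref{eq:S} and \eqref{eq:N} with zero derivatives and no terminal condition. By \eqref{eq:expand}, to first order in $E=Y(U)-Y^\star$,
\[
J(U)-J(U^\star)\approx\Tr\big((\alpha W-(X^\star)^2)E\big)\approx\Tr\big(S(U-U^\star)\big).
\]
So every optimal constant control satisfies \eqref{eq:min}.

Suppose \eqref{eq:min} holds and $N\succ0$. Let $(X,Y)$ be feasible for \eqref{eq:sdp}. The derivation of \eqref{eq:key} applies with zero derivatives, with $V=AX+XA^\top+W\succeq0$, and with $U=\Q(Y)\preceq\gamma I$. Hence the objective exceeds $J(U^\star)$ by at least $\Tr(N(G+E))$, where now
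\[
G+E=(Y-X^{-1})+(X^{-1}-Y^\star)X(X^{-1}-Y^\star).
\]
Both terms are positive semidefinite, so $(X^\star,Y^\star)$ is the unique solution.

If an optimal $U^\star$ satisfies $U^\star\succ0$, then $S_+=0$ and $N=(X^\star)^2$. If $U^\star\prec\gamma I$, then $S_-=0$ and $N=\alpha W$. In the normal case, let $U^\star$ act on each joint eigenspace of $(A_{\rm s},W)$ as an optimal scalar gain. Then $U^\star$, $X^\star$ and $S$ commute with $A_{\rm a}$, which drops out of all the equations. So \eqref{eq:min} holds and $N\succ0$, as in Theorem~\ref{thm:normal}.

\subsection{Building blocks for the examples}
The substitution $\bx\mapsto\bx/\sqrt\alpha$ replaces $(\alpha,\gamma)$ by $(1,\alpha\gamma)$ and divides all costs by $\alpha$. \emph{From now on $\alpha=1$, and $X_0=\Pi$.}

We describe examples in convenient coordinates. Let $\Theta=L^\top L\succ0$. The problem for the source $L\bx$ is the problem for $\bx$ with
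\[
\text{cost rate }\Tr((\Theta+U)X)\quad\text{and constraint }0\preceq U\preceq\gamma\Theta .
\]
In \eqref{eq:sdp}, $\Tr X$ becomes $\Tr(\Theta X)$ and $\gamma I$ becomes $\gamma\Theta$.

For a scalar output $y=h^\top\bx$ with spectral density $\phi_y$, define $D_y(w)=h^\top X(whh^\top)h$ and
\[
R_y(w)=wD_y(w)=\frac1{2\pi}\int\log(1+w\phi_y),\quad j_y=D_y+R_y .
\]
The function $D_y$ is nonincreasing and $R_y$ is nondecreasing. Let $\Theta_\varepsilon=hh^\top+\varepsilon I$. As $\varepsilon\to0$, limits of admissible matrices are multiples of $hh^\top$, so
\begin{equation}\label{eq:scalarlimit}
\Jti\to\min_{0\le w\le\gamma}j_y(w).
\end{equation}
Every control $w_thh^\top$ with $0\le w_t\le\gamma$ is admissible for $\Theta_\varepsilon$. Its cost rate is $(1+w_t)h^\top X_th+O(\varepsilon)$.

\subsubsection{Flat-rate sources}
Let $H$ be the $p\times p$ upper shift matrix. The \emph{flat-rate source} with parameters $(p,b)$ has $A=b(2H-I)$ and $B=bI$. Its output $s=e_s^\top\bx$ is the first coordinate.

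\begin{lemma}\label{lem:flat}
For each $w>0$, the ratio $R_s(w)/(bp)$ does not depend on $b$. As $p\to\infty$ it tends to $2\sqrt3/\pi-2/3\in(0,1/2)$. Hence $R_s$ can be made uniformly close to any given $m>0$ on any compact subset of $(0,\infty)$, with $b$ rational.
\end{lemma}
\begin{proof}
We have $\phi_s(bx)=\sum_{k=1}^p4^{k-1}(1+x^2)^{-k}$. This is at most $4^p$ for all $x$, and at most $5/(1+x^2)$ for $|x|\ge2$. By dominated convergence, $R_s(w)/(bp)$ tends to $\frac1{2\pi}\int_{-\sqrt3}^{\sqrt3}\log\frac4{1+x^2}dx$, which is the stated constant. Uniformity follows from monotonicity in $w$.
\end{proof}

\subsubsection{Modulation}
To \emph{modulate} a source $(A_*,B_*)$ at frequency $\omega$ is to replace it by $(A_*\otimes I_2+\omega I\otimes\Xi,\ B_*\otimes I_2)$. The output is again the first coordinate, and its autocovariance is multiplied by $\cos\omega t$. The stationary covariance does not depend on $\omega$. By \eqref{eq:spec}, the information rate of the output at most doubles.

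\begin{lemma}\label{lem:sep}
Let a source with output $s$ be joined by independent blocks modulated at frequencies $\omega_1,\dots,\omega_q$. Let $U=vcc^\top$, where $c=(e_s,c^1,\dots,c^q)$. For $T\ge1$,
\[
e_s^\top\bar Xe_s\le\frac{R_T(U)}{vT}+\beta\sum_j\frac1{\omega_j},
\]
where $\beta$ is a polynomial in $v$, $|c|$, $\|\Pi\|$ and the norms of the unmodulated drift matrices.
\end{lemma}
\begin{proof}
In the $(s,j)$ block of \eqref{eq:ric}, the only term containing a frequency is $\omega_jX^{sj}(I\otimes\Xi)^\top$, and $I\otimes\Xi$ is orthogonal. Since $0\preceq X_t\preceq\Pi$, averaging this block bounds $\omega_j\|\bar X^{sj}\|$ by such a polynomial. Finally,
\[
\frac{R_T(U)}{vT}=c^\top\bar Xc\ge e_s^\top\bar Xe_s+2\sum_je_s^\top\bar X^{sj}c^j.\qedhere
\]
\end{proof}

\subsubsection{A fast mode}
A \emph{core} consists of a slow source $(A_{ss},W_{ss})$ with output $s=e_s^\top\bx$, together with an independent scalar mode $f=e_f^\top\bx$. This mode has drift $-\lambda$ and noise intensity $2\lambda$, so its variance is one. We put $h=e_s+e_f$. For large $\lambda$, observing $f$ costs information and does not reduce the error. The constraint $\gamma\Theta_\varepsilon$ forces a sensor that sees $s$ to see $f$ as well. The relaxation escapes this coupling.

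\begin{lemma}\label{lem:core}
\begin{itemize}
\item[(a)] Fix the slow source and $\delta\in(0,1)$. There is $\lambda_0$ such that $M\ge1$, $\lambda\ge\lambda_0M^2$ and $U_t\preceq MI$ imply $X_t\succeq(1-\delta)\diag(X^s_t,1)$. Here $X^s$ is the trajectory of the slow source alone under the block $U^{ss}$.
\item[(b)] For a fixed slow source and $\Theta=\Theta_\varepsilon$,
\[
\limsup_{\varepsilon\to0}\limsup_{\lambda\to\infty}\Jsdp\le1+\min_{0\le w\le\gamma}j_s(w).
\]
\item[(c)] Given $m,\eta,v>0$, there are a rational slow source with $R_s(v)\le m+\eta$ and constants $\varepsilon_0\in(0,1]$, $T_0$, $\lambda_0$ with the following property. Suppose $M\ge1$, $\lambda\ge\lambda_0M^2$, $T\ge T_0$, $U_t\preceq MI$, and $z^\top\bar Uz\le\varepsilon_0|z|^2$ for all $z\perp h$. Then
\[
\frac1T\int_0^T\Tr\big((hh^\top+U_t)X_t\big)dt\ge(1+\sqrt m)^2-\eta .
\]
\end{itemize}
\end{lemma}
\begin{proof}
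(a) Let $Z=(1-\delta)\diag(X^s,1)$ and consider
\[
AZ+ZA^\top-ZUZ+W-\dot Z .
\]
Its diagonal blocks are at least $\delta W_{ss}$ and $2\lambda\delta-M$. Its off-diagonal block has norm at most $\|\Pi\|M$. It is therefore positive semidefinite when $\lambda/M^2$ is large, and Lemma~\ref{lem:basic}(i) applies.

(b) Fix $w\in[0,\gamma]$. For the slow source, let $Y_w=Y(we_se_s^\top)$ and $Y'=Y(we_se_s^\top+\gamma\varepsilon I/2)$. By Lemma~\ref{lem:basic}(iii), $Y'\succ Y_w$. Put $k=\gamma^2e_s^\top(Y'-Y_w)^{-1}e_s$ and
\[
X=\begin{bmatrix}Y_w^{-1}&0\\0&1\end{bmatrix},\qquad
Y=\begin{bmatrix}Y'&\gamma e_s/\lambda\\\gamma e_s^\top/\lambda&1+k/\lambda^2\end{bmatrix}.
\]
Then $Y\succeq X^{-1}$ and $AX+XA^\top+W\succeq0$. As $\lambda\to\infty$,
\[
\Q(Y)\to\begin{bmatrix}we_se_s^\top+\gamma\varepsilon I/2&\gamma e_s\\\gamma e_s^\top&0\end{bmatrix}\prec\gamma\Theta_\varepsilon ,
\]
since the off-diagonal blocks of the two sides agree. So the pair is feasible for large $\lambda$. The fast mode contributes $2k/\lambda$ to $\Tr(WY)+2\Tr A$. Hence the objective tends to $j_s(w)+1$ as $\lambda\to\infty$ and then $\varepsilon\to0$.

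(c) Put $g=(1+\sqrt m)^2$. For a small $w_0>0$, choose a flat-rate source with $|R_s-m|\le w_0$ on $[w_0,\max(v,g)]$. Let $D$ and $R$ be the averages of $e_s^\top X^se_s$ and $\Tr(U^{ss}X^s)$. By (a) with $\delta$ small, it suffices to show that
\begin{equation}\label{eq:coreclaim}
D+R+1+\bar U_{ff}\ge g-\eta/2
\end{equation}
when $\varepsilon_0$ is small and $T$ is large.

Suppose \eqref{eq:coreclaim} fails along a sequence with $\varepsilon_0\to0$ and $T\to\infty$. Then $D\le g$ and $\bar U_{ff}\le g$. As $e_f$ and $h^\perp$ span the space, a subsequence has $\bar U\to whh^\top$ with $0\le w\le g$. By \eqref{eq:jensen} and Lemma~\ref{lem:basic}(iii), $\liminf D\ge D_s(w)$. By Lemma~\ref{lem:basic}(i),
\begin{align*}
T(R+w_0D)&\ge R_T(U^{ss}+w_0e_se_s^\top)\\
&\ge R_T(w_0e_se_s^\top)\ge TR_s(w_0),
\end{align*}
so $R\ge m-w_0(1+g)$.

If $w<w_0$, then $D_s(w)\ge(m-w_0)/w_0>g$. If $w\ge w_0$, then
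\[
D_s(w)+w\ge\frac{m-w_0}w+w\ge2\sqrt{m-w_0}.
\]
For $w_0$ small enough, both cases contradict the failure of \eqref{eq:coreclaim}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ti}(iii)}
Take a core whose slow source has $n-1$ independent coordinates, each with drift $-1$ and variance $4$, and let $\Theta=\Theta_\varepsilon$. Then $j_s(w)=8(1+w)/(1+\sqrt{1+8w})$ and $j_s'(0)<0$, so $w=0$ does not minimize $j_s$. Apply Lemma~\ref{lem:core}(a) to constant controls and let $t\to\infty$. This gives
\[
\liminf_{\varepsilon\to0}\liminf_{\lambda\to\infty}\Jti\ge1+\min_{0\le w\le\gamma}\big(j_s(w)+w\big).
\]
The right side is strictly larger than the bound in Lemma~\ref{lem:core}(b). Hence $\Jsdp<\Jti$ for small $\varepsilon$ and large $\lambda$.

For the supremum, use Lemma~\ref{lem:core}(c) with $m=u_0^2$ and $v=\gamma$. If $\gamma\varepsilon\le\varepsilon_0$, every admissible control meets its hypothesis. So $\Jtv\ge(1+u_0)^2-\eta$ for large $\lambda$. By Lemma~\ref{lem:core}(b) and $1+1/\gamma=1/u_0$, we can also arrange that
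\[
\Jsdp\le1+(m+\eta)/u_0+\eta=1+u_0+O(\eta).
\]
As $\eta\to0$ this gives $\sup\Jtv/\Jsdp\ge1+u_0=\kappa$. Part (i) gives the reverse inequality for both ratios.

\subsection{Proof of Theorem~\ref{thm:ti}(iv)}\label{sec:periodic}
By \eqref{eq:scalarlimit}, it suffices to compare scalar gains $w_t$ acting on a scalar output.

\subsubsection{Three states}
Take
\[
A=-I+\diag(0,\Omega\Xi),\qquad W=2\beta\diag(2,1,1),
\]
and $h=(1,1,0)^\top$. For $n>3$, append independent states on which $h$ vanishes. The output has autocovariance $r(t)=\beta e^{-|t|}(2+\cos\Omega t)$. For $t\ge0$ define
\begin{align*}
\rho(t)&=\int_0^\infty r(t')r(t+t')dt'\\
&=\beta^2e^{-t}\big(2+\tfrac14\cos\Omega t+O(1/\Omega)\big).
\end{align*}
Let $\beta_0=4/3+O(1/\Omega)$ be the value of $\beta$ at which $\rho(0)=r(0)$.

Let $w_t$ be a small periodic gain, of either sign. Since $A$ is Hurwitz, the implicit function theorem gives a periodic solution of \eqref{eq:ric} near $\Pi$ that is smooth in $w$ and $\beta$. Two steps of variation of constants give
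\begin{multline*}
h^\top X_th=r(0)-\int_0^\infty w_{t-a}r(a)^2da+O(\|w\|_\infty^3)\\
+2\int_0^\infty\!\!\!\int_0^\infty\! w_{t-a}w_{t-a-b}\,r(a)r(b)r(a+b)\,da\,db .
\end{multline*}
Hence, up to third-order terms, the average of $(1+w_t)h^\top X_th$ is
\begin{multline}\label{eq:second}
r(0)+\bar w\,\big(r(0)-\rho(0)\big)\\
+\int_0^\infty\overline{w_tw_{t-b}}\;r(b)\big(2\rho(b)-r(b)\big)db .
\end{multline}

Let $\mathcal J(\beta,w,\theta)$ be the average cost of the gain $w+\theta\cos2\Omega t$. It is even in $\theta$, by a shift of half a period. By \eqref{eq:second},
\[
\partial_\theta^2\mathcal J(\beta_0,0,0)=\int_0^\infty r(b)\big(2\rho(b)-r(b)\big)\cos2\Omega b\;db .
\]
As $\Omega\to\infty$, only the term $\beta_0^2(\beta_0/2-1)e^{-2b}\cos^2\Omega b$ of $r(2\rho-r)$ survives, and the integral tends to $-2/27$. Fix $\Omega$ so that it is negative.

At $\beta=\beta_0$, Parseval's identity gives $\int\phi_y^2=2\int\phi_y$. We use $\log(1+x)>x/(1+x/2)$ for $x>0$, and then Jensen's inequality for the measure $\phi_y\,d\omega$. For every $w>0$ this gives
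\[
j_y(w)>\frac{1+w}{2\pi}\int\frac{\phi_y}{1+w\phi_y/2}\ge r(0)=j_y(0).
\]
For $\beta>\beta_0$ we have $j_y'(0)=r(0)-\rho(0)<0$. So a minimizer $w_\beta$ of $j_y$ on $[0,\gamma]$ is positive, and it tends to zero as $\beta\downarrow\beta_0$. For $\beta$ slightly above $\beta_0$ we thus have $0<w_\beta<\gamma$ and $\partial^2_\theta\mathcal J(\beta,w_\beta,0)<0$. A small $\theta\neq0$ gives an admissible periodic gain that beats every constant gain.

\subsubsection{The factor two}
We build a noise that is broadband in continuous time but narrowband when sampled. Fix $0<\eta\le1/5$ and $v=1/\eta$. Take a flat-rate source with $|R_s-1|\le\eta$ on $[\eta,v]$.

Let $\nu_0$ be a scalar mode with drift $-b$ and variance one, modulated at frequency $\Omega$. Choose $b$ so small that $R_{\nu_0}(v)\le2(\sqrt{b^2+2bv}-b)\le\eta$. Observing $s+\nu_0$ with constant gain $v$ then has information rate at most $1+2\eta$. By Lemma~\ref{lem:sep}, for large $\Omega$ the steady-state error for $s$ is below $2\eta$. Hence at some finite time $T$,
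\begin{equation}\label{eq:sampled}
\begin{aligned}
\mathrm{Var}(s\mid\text{data})&<3\eta,\\
v\,\mathrm{Var}(s+\nu_0\mid\text{data})&<1+3\eta .
\end{aligned}
\end{equation}

Replace the continuous observation by samples of $s+\nu_0$ at the times $\tau\mathbb N$, with noise variance $1/(v\tau)$. The resulting covariance recursion is a consistent one-step scheme for \eqref{eq:ric}. So we can fix a small $\tau$ dividing $T$ such that \eqref{eq:sampled} holds just before the sample at $T$ and throughout $[T,T+\tau]$.

Next replace $\nu_0$ by $\nu=k^{-1/2}\sum_{j=1}^k\nu_j$. The $\nu_j$ are independent and defined like $\nu_0$, but with frequencies $\Omega+2\pi j/\tau$. On $\tau\mathbb Z$ the autocovariances of $\nu$ and $\nu_0$ agree. So for the output $y=s+\nu$, the joint law of $s$ and the samples is unchanged, for every $k$. The error for $y$ on $[T,T+\tau]$ is therefore at most $(1+\sqrt{3\eta})^2$.

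Use the gain $w_t=\gamma$ on the intervals $[i\tau,i\tau+v\tau/\gamma]$, and $w_t=0$ elsewhere. As $\gamma\to\infty$, each pulse acts on $X$ as a sample does, and adds $\log(1+v\tau h^\top Xh)$ to the information. For the pulse at $T$ this is at most $\tau(1+3\eta)$. So for large $\gamma$, the average cost on $[T,T+\tau]$ is at most $2+O(\sqrt\eta)$. Since $X_0=\Pi$, the sequence $X_{i\tau}$ is nonincreasing, and later periods cost no more.

For constant gains, note that $\int\phi_\nu=2\pi$, that $\sup\phi_\nu=O(1/k)$, and that $\phi_s$ vanishes at infinity. As $k\to\infty$, uniformly on $[0,4]$,
\[
R_y(w)-R_s(w)=\frac1{2\pi}\int\log\Big(1+\frac{w\phi_\nu}{1+w\phi_s}\Big)\to w .
\]
Fix $k$, before choosing $\gamma$, so that $R_y(w)\ge1+w-2\eta$ on $[\eta,4]$. On that interval $j_y(w)=(1+1/w)R_y(w)\ge4(1-2\eta)$. For $w<\eta$ we have $j_y(w)\ge D_y(\eta)\ge4$, and for $w>4$ we have $j_y(w)\ge R_y(4)\ge4$.

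Thus for every large $\gamma$, some source has $\Jti/\Jtv\ge2-O(\sqrt\eta)$. With part (i), this completes the proof.

\section{Computational complexity}\label{sec:hard}
An instance consists of rational $A$, $B$, $X_0$, $\gamma$ and $T$, written in binary.

\begin{theorem}\label{thm:hard}
For every constant $1\le\kappa'<2$, it is NP-hard to approximate $\Jti$ within a factor $\kappa'$. The same holds for the finite-horizon optimum $\min_UJ_T(U)$.
\end{theorem}

We use the following result of Bellare, Goldwasser, Lund and Russell \cite{BGLR}, in the form stated in \cite{ABSS}. For every constant $g>1$, given subsets $\mathcal E_1,\dots,\mathcal E_q$ of a finite set and an integer $K\le q$, it is NP-hard to distinguish two cases:
\begin{itemize}
\item YES: some $K$ of the subsets cover every element exactly once.
\item NO: every cover uses at least $gK$ subsets.
\end{itemize}

In the reduction, a sensor can see $s$ without the fast mode $f$ only if it also sees a family of auxiliary blocks that forms a cover. Each block it sees costs a nearly fixed amount of information.

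\subsection{The reduction}
Fix a large integer $v$, and put $\eta=1/v$ and $g=48v$. Take the core of Lemma~\ref{lem:core}(c) with $m=1$. Enlarge $T_0\ge4$ so that the slow source alone has $R_T(ve_se_s^\top)\le(1+2\eta)T$ for $T\ge T_0$. These data do not depend on the instance.

For each $j\le q$ add an independent block, obtained by modulating a source $(A_*,B_*)$ at frequency $\omega_j=\Omega^j$. Let $e_j$ be its output coordinate, and let $n$ be the total dimension. Put
\[
\tau=\frac{\varepsilon_0}{8qn},\qquad\Lambda^2=v(q+1)+1 .
\]
The source $(A_*,B_*)$ and a number $\zeta\in(0,\tau]$ are specified in the next two subsections.

Let $\mathcal H\subset h^\perp$ be spanned by all coordinate vectors other than $e_s,e_f,e_1,\dots,e_q$, together with the vectors
\[
z_i=e_s-e_f-\sum_{j:\,i\in\mathcal E_j}e_j,
\]
one for each element $i$. Let $\mathcal P$ be the orthogonal projector onto $\mathcal H^\perp$. Take an integer $\gamma\ge v\Lambda^2\Tr\Pi$, and a rational nonsingular $L$ such that $\Theta=L^\top L$ satisfies
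\begin{equation}\label{eq:Theta}
0\preceq\gamma\Theta-\gamma hh^\top-v(q+1)\mathcal P\preceq\zeta^2I .
\end{equation}
Such an $L$ is found in polynomial time by rounding a Cholesky factor.

Admissible controls satisfy $U\preceq MI$ with $M=2\gamma+\Lambda^2$. Choose $\lambda\ge\lambda_0M^2$ with $2\lambda$ a square. Choose an integer $\Omega\ge1/\zeta$ so large that the last term in Lemma~\ref{lem:sep} is at most $\eta$ whenever $|c|^2\le q+1$. There is no circularity, because $\Pi$ depends on neither $\lambda$ nor $\Omega$. With the choices below, all numbers have polynomial length.

Let $c_t^\top$ be a row of $U_t^{1/2}$. Since $c_tc_t^\top\preceq\gamma\Theta$, \eqref{eq:Theta} gives
\begin{equation}\label{eq:rows}
|c_t^\top z|\le\zeta|z|\ \text{ on }\mathcal H,\qquad|c_t^\top z|\le\Lambda|z|\ \text{ on }h^\perp .
\end{equation}
Call the row \emph{covering} at time $t$ if the subsets $\mathcal E_j$ with $|c_t^\top e_j|\ge\tau$ form a cover. In each of the two settings we shall verify two properties:
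\begin{itemize}
\item[(P1)] The output of one block, observed with gain $v$, has information at most $\eta/K$ per unit time.
\item[(P2)] In the NO case, if the information per unit time is below $4$, then each row is covering for at most a fraction $\varepsilon_0/(2n\Lambda^2)$ of the time.
\end{itemize}
Granting these, we show that the optimal cost per unit time is at most $2+7\eta$ in the YES case and at least $4-\eta$ in the NO case. Since $\eta$ is arbitrarily small, this proves the theorem.

\emph{YES case.} Let $c=e_s+\sum_je_j$, where the sum is over an exact cover of size $K$. Then $c\perp\mathcal H$, so $U=vcc^\top$ is admissible. By (P1) the information per unit time is at most $1+3\eta$. The fast mode is unobserved and contributes error one. By Lemma~\ref{lem:sep}, the average error for $s$ is at most $\eta(1+3\eta)+\eta$. Finally, $\Tr(\Theta X)\le h^\top Xh+\eta$ by the choice of $\gamma$. The total is at most $2+7\eta$.

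\emph{NO case.} We may assume that the information per unit time is below $4$. If a row $c$ is not covering, some element $i$ is missed. Applying \eqref{eq:rows} to $z_i$ gives $|c^\top(e_s-e_f)|\le3q\tau$. A core vector $z\perp h$ is a multiple of $e_s-e_f$ plus an orthogonal vector in $\mathcal H$. Hence $|c^\top z|\le4q\tau|z|$.

Sum over the rows, using (P2) and \eqref{eq:rows} for the covering times. For core vectors $z\perp h$ we obtain
\[
z^\top\bar Uz\le(16nq^2\tau^2+\varepsilon_0/2)|z|^2\le\varepsilon_0|z|^2 .
\]
By Lemma~\ref{lem:basic}(i), setting the noise and the initial covariance of the $q$ blocks to zero can only lower the cost. What remains is the core under the core block of $U$. Lemma~\ref{lem:core}(c) gives the bound $4-\eta$.

\subsection{Time-invariant gains}
Let $(A_*,B_*)$ be the flat-rate source with $b=\eta/(Kp)$, and let $\zeta=\tau/(4p)$. By Lemma~\ref{lem:flat}, for $p$ above a constant the modulated block has rate at most $bp=\eta/K$. This is (P1). We also require $\tau^22^{p-6}\ge e^{p/2}$, which holds with $p=O(\log q)$.

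For (P2), suppose a constant row $c$ is covering, and let $|c^\top e_j|\ge\tau$. Consider $\omega=\omega_j+bx$ with $|x|\le1$. Let $\xi$ be a unit vector with $\Xi\xi=\mathrm i\xi$. Drive the last pair of coordinates of block $j$ with the input $\xi$ at frequency $\omega$. The response $d$ has the pairs of coordinates
\[
2^{p-k}(1+\mathrm ix)^{-(p-k+1)}\xi,\qquad k=1,\dots,p .
\]
No coordinate of $d$ exceeds the output coordinate in modulus, and that modulus is at least $2^{p/2-2}$. By \eqref{eq:rows},
\[
c^\top\Phi(\omega)c\ge|c^\top d|^2\ge(\tau-2p\zeta)^22^{p-4}\ge e^{p/2}.
\]
The bands $|\omega-\omega_j|\le b$ are disjoint, and at least $gK$ indices $j$ qualify. By \eqref{eq:spec},
\[
R(U)\ge R(cc^\top)\ge\frac{gK\,bp}{2\pi}=\frac{24}\pi>4 .
\]
So no row is covering when $R(U)<4$, which proves (P2).

\subsection{Time-varying gains}
A time-varying sensor might try to alias several blocks onto one another, as in Section~\ref{sec:periodic}. The rapidly growing frequencies prevent this.

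For a large integer $\ell$, put
\[
\zeta=2^{-\ell},\qquad\rho=\zeta^{-8},\qquad T=32Kv\ell .
\]
Take the scalar source $A_*=-1/(2\rho^3)$, $B_*=1/\rho$, whose variance is $\rho$. We choose $\ell$ so that $T\ge T_0$, $vT\le\rho$, $\zeta\le\tau/8$ and
\begin{equation}\label{eq:ell}
4q\zeta^2+\zeta(54\Lambda/\tau)^q\le\varepsilon_0/(2n\Lambda^2).
\end{equation}
As $n$ does not depend on $\ell$, some $\ell=O(q\log q)$ suffices.

The output of a block is a sum of two independent terms. The first is determined by the two-dimensional initial state and has expected energy at most $\rho T$. The second has expected energy at most $T^2/\rho^2$. By \eqref{eq:spec} the information is at most
\[
2\log(1+\rho^2)+1\le32\ell=\eta T/K .
\]
This is (P1).

For (P2), let $O_t=\diag_j(e^{\omega_j\Xi t})$, let $U^\nu_t$ be the $2q\times2q$ part of $U_t$ on the blocks, and put $\Gamma=\int_0^TO_t^\top U_t^\nu O_t\,dt$. Keeping only the signal generated by the initial states of the blocks gives
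\[
4T>R_T(U)\ge\log\det(I+\rho\Gamma/2).
\]
Let $\mathcal V$ be spanned by the eigenvectors of $\Gamma$ with eigenvalue above $2\zeta^4$, and let $r=\dim\mathcal V$. Then $4\ell r\log2<4T$, so $r<48vK=gK$.

Fix a row, let $c_t^\nu$ be its part on the blocks, and put $y_t=O_t^\top c_t^\nu$. Then $|y_t|\le\Lambda$ and
\[
\int_0^T\mathrm{dist}(y_t,\mathcal V)^2dt\le4q\zeta^4 .
\]
So $y_t$ is within $\zeta$ of $\mathcal V$ outside a set of times of measure $4q\zeta^2$. Cover the ball of radius $\Lambda$ in $\mathcal V$ by at most $(3\Lambda/\zeta)^r$ balls of radius $\zeta$.

At each remaining time at which the row is covering, $y_t$ is within $2\zeta$ of a center $y$. That center has at least $gK$ blocks $y^j$ of norm at least $\tau/2$. For each such center, fix $gK$ of these blocks. The second coordinate of each block of $c^\nu_t$ is at most $\zeta$ in modulus, by \eqref{eq:rows}. So the second coordinate of $e^{\omega_j\Xi t}y^j$ is at most $3\zeta$ in modulus. For each fixed block this means
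\[
|\sin(\omega_jt+\psi_j)|\le\theta:=6\zeta/\tau ,
\]
where the phase $\psi_j$ depends only on $y$.

This condition confines $t$ to intervals of length $\theta\pi/\omega_j$, repeated with period $\pi/\omega_j$. Since $\Omega\ge1/\theta$, each of these intervals is at least as long as the period of any later block. An interval of length $l\ge\pi/\omega_j$ meets at most $3l\omega_j/\pi$ of the intervals for block $j$. By induction over the fixed blocks, the $gK$ conditions hold together on at most a fraction $(3\theta)^{gK}$ of $[0,T]$.

If the row is ever covering, then $r<gK\le q$. The total fraction of covering times is therefore at most
\[
4q\zeta^2+(3\Lambda/\zeta)^r(18\zeta/\tau)^{gK}\le4q\zeta^2+\zeta(54\Lambda/\tau)^q .
\]
By \eqref{eq:ell}, (P2) holds. This completes the proof of Theorem~\ref{thm:hard}.

\section{Future work}
We have determined the worst-case gap of the SDP relaxation, the worst-case loss of constant gains, and the approximation threshold of the channel gain control problem. The following questions are not settled here.
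\begin{enumerate}
\item Constant gains are optimal for $n=1$ and can be suboptimal for $n\ge3$. We do not know whether $\Jtv=\Jti$ always holds for $n=2$.
\item For fixed $\alpha\gamma$, we have shown only that $\sup\Jti/\Jtv$ lies in $(1,\kappa]$. Its exact value is open.
\item The reductions in Section~\ref{sec:hard} let $\alpha\gamma$ grow with the instance. The best efficient approximation for fixed $\alpha\gamma$ remains to be found.
\end{enumerate}

\end{document}
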